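\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,mathtools,microtype,lmodern}
\usepackage[centering,vscale=0.7,hscale=0.8]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pro}{\mathrm{Pro}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\zB}{\mathscr{B}}
\newcommand{\zC}{\mathscr{C}}
\newcommand{\zD}{\mathscr{D}}
\newcommand{\zE}{\mathscr{E}}
\newcommand{\zQ}{\mathscr{Q}}
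\newcommand{\zT}{\mathscr{T}}
\newcommand{\ale}{{\aleph_0}}
\newcommand{\Tate}{\mathscr{T}\mathrm{ate}}
\newcommand{\nTate}{n\text{-}\mathsf{Tate}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\prolim}{\mathop{\text{``}\mathrm{lim}\text{''}}\nolimits}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Descent for higher Tate objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $n$, countable $n$-Tate objects in perfect complexes form a sheaf of $\infty$-categories for the fpqc topology. More precisely, $n$-Tate complexes of size at most $\kappa$ form an fpqc sheaf if and only if $n=1$ or $\kappa<\aleph_\omega$, and in every size they descend along descendable maps. No boundedness of the complexes and no finiteness of the rings is assumed. Passing to complexes is necessary: for $n\geq 2$, the analogue of Drinfeld's descent theorem is false for $n$-Tate modules and for vector bundles over $R\ls{t_1}\cdots\ls{t_n}$, already for a cover of the affine line by two Zariski open subsets.
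\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The linear algebra of spaces such as $k\ls{t}$ goes back to \cite{Lef}. It became part of algebraic geometry in \cite{Dri}, where Drinfeld defined Tate modules over a ring $R$ and showed that they are local for the flat topology of $\Spec R$ (\cite[Theorem 3.3]{Dri}). As a consequence, finitely generated projective $R\ls{t}$-modules satisfy flat descent in $R$ (\cite[Theorem 3.11]{Dri}). The latter statement was extended to perfect and almost perfect complexes in \cite{Mat22}.

In higher dimension, $R\ls{t}$ is replaced by $R\ls{t_1}\cdots\ls{t_n}$, and the Tate construction has to be iterated. Building on \cite{Bei}, this is done for exact categories in \cite{BGW} and for stable $\infty$-categories in \cite{Hen}. Starting from finitely generated projective modules one obtains \emph{$n$-Tate modules}, and starting from perfect complexes one obtains what we will call \emph{$n$-Tate complexes}. In order to use either notion on a scheme or on a moduli stack, one needs to know whether it can be glued. We are not aware of any earlier answer to this question for $n\geq 2$. For instance, the higher determinant of \cite{Hel19} is defined on a \emph{prestack} of $n$-Tate complexes (see also \cite{Hel20} for related descent questions), and the study of two-dimensional affine Grassmannians in \cite{MMV} goes through stackifications.

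Our starting point is \cite{MPV}, where Melani, Pourcelot and Vezzosi embed countable Tate modules into solid modules. They propose to extend this embedding to iterated Tate objects, and they ask whether it can be used to prove flat descent. In this paper we settle the descent problem itself, for every $n$. We follow their idea of placing Tate objects inside a larger category where descent is easy. However, the derived condensed realization is not fully faithful in general (\cite[Sections 3 and 4]{MPV}), and we use iterated pro-ind-objects instead of solid modules.\\

\noindent{\textbf{Outline of the paper.}}
Let $\kappa$ be an infinite cardinal, or the symbol $\infty$ if no restriction on size is wanted, and let $\Tate^n_{\kappa,R}$ be the $\infty$-category of $n$-Tate complexes over $R$ of size at most $\kappa$. Our main result is Theorem \ref{thm:flat}, which says that
\[
R\longmapsto \Tate^n_{\kappa,R}\quad\textit{is an fpqc sheaf if and only if $n=1$ or $\kappa<\aleph_\omega$.}
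\]
In particular, countable $n$-Tate complexes satisfy faithfully flat descent for every $n$.

Section \ref{sec:kernel} describes Tate objects as the kernel of an exact functor on pro-ind-objects. In Section \ref{sec:descendable} we use this description to prove that
\[
\Tate^n_{\kappa,R}\longrightarrow \Tot\big(\Tate^n_{\kappa,S^{\otimes_R(\bullet+1)}}\big)
\]
is an equivalence whenever $R\to S$ is descendable in the sense of \cite{Mat16} (Theorem \ref{thm:descendable}). This includes fppf covers, also of derived rings, and $h$-covers of noetherian rings. For $n\geq2$ and $\kappa=\infty$, the converse holds as well. The main step is to show that being an $n$-Tate complex is a local property. For this we isolate a condition on exact functors which implies conservativity and which, unlike conservativity, is inherited by all the categories of ind-objects, pro-objects and quotients that occur.

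Section \ref{sec:flat} deals with arbitrary faithfully flat maps. The case $\kappa<\aleph_\omega$ follows by approximation, and the negative statement uses Aoki's example of a faithfully flat map that is not descendable \cite{Aok}. The case $n=1$ needs a different argument, based on an obstruction theory for lattices.

In Section \ref{sec:schemes} we deduce that, on a quasi-compact quasi-separated scheme $X$, locally defined $n$-Tate complexes are the same thing as $n$-Tate objects in $\Perf_X$ (Theorem \ref{thm:schemes}). They therefore have proper direct images, and global classes in $K_{-n}(X)$.

Finally, Section \ref{sec:counter} shows that the derived setting cannot be avoided when $n\geq2$. Over any noetherian domain $R$ that is not local, we glue two copies of $R\ls{t_1}\cdots\ls{t_n}^{2}$, base changed to two Zariski open subsets, into an object without nonzero global sections. Thus Zariski descent fails for countable $n$-Tate modules, and for vector bundles, perfect complexes and torsors under reductive groups over $R\ls{t_1}\cdots\ls{t_n}$ (Theorem \ref{thm:counter}).\\

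\noindent{\textbf{Further directions.}}
By our results, the fpqc stackification of countable $n$-Tate modules is a full subcategory of $n$-Tate complexes, and for $n\geq 2$ it has new objects. It would be useful to describe them intrinsically. They also matter for the program of \cite{MPV}: if $2$-Tate modules are embedded, compatibly with base change, into a category of $2$-solid modules satisfying Zariski descent, then the essential image cannot be characterized by local conditions.

\section{Tate objects as a kernel}
\label{sec:kernel}

In this section we fix notation and construct, for a stable $\infty$-category $\zC$, an exact functor on $\Pro\,\Ind(\zC)$ whose kernel consists of the Tate objects.\\

Our $\infty$-categories may be large, but $\Ind$ and $\Pro$ are always formed with small diagrams. Spaces, spectra, Verdier quotients and colimits over large categories are taken in a larger universe when necessary. In a stable $\infty$-category, $\hom$ denotes the mapping spectrum and $Y/Z$ the cofiber of a map $Z\to Y$. A full stable subcategory is \emph{thick} if it is closed under retracts. Rings are commutative.

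Throughout the paper, $\kappa$ is an infinite cardinal or $\infty$; ``of size $\leq\infty$'' means small. For $\zC$ stable, $\Ind_\kappa(\zC)\subseteq\Ind(\zC)$ denotes the full subcategory of colimits of filtered diagrams in $\zC$ of size $\leq\kappa$. It is thick and closed under colimits of size $\leq\kappa$, and for $\kappa\neq\infty$ it consists of the $\kappa^+$-compact objects. We define $\Pro_\kappa(\zC)$ dually.

\begin{defin}
Let $\zC$ be stable and idempotent complete. Following \cite{Hen}, we let $\Tate_\kappa(\zC)$ be the thick subcategory of $\Pro_\kappa\Ind_\kappa(\zC)$ generated by $\Ind_\kappa(\zC)$ and $\Pro_\kappa(\zC)$. We write $\Tate^n_\kappa$ for the $n$-th iterate of this construction, and we put
\[
\Tate^n_{\kappa,R}:=\Tate^n_\kappa(\Perf_R).
\]
Its objects are the \emph{$n$-Tate complexes} over $R$ of size $\leq\kappa$. Base change along $R\to S$ is denoted $X\mapsto X_S$.
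\end{defin}

\subsection{Kernel sequences}

Let $\zC\subseteq\zB$ be a full stable subcategory and let $Y\in\zB$. We say that a filtered diagram $(Y_j\to Y)$ in $\zC_{/Y}$ \emph{approximates} $Y$ if $\colim_j\hom(Z,Y_j)\simeq\hom(Z,Y)$ for all $Z\in\zC$. Equivalently, it is cofinal in $\zC_{/Y}$. For such a diagram, \cite[Theorem I.3.3]{NS} gives
\begin{equation}
\label{eqn:quotient}
\hom_{\zB/\zC}(X,Y)\simeq\colim_j\hom_\zB(X,Y/Y_j)\simeq\cofib\big(\colim_j\hom_\zB(X,Y_j)\to\hom_\zB(X,Y)\big).
\end{equation}
Dually, if $(X\to X_i)$ is a cofiltered diagram in $\zC_{X/}$ with $\colim_i\hom(X_i,Z)\simeq\hom(X,Z)$ for all $Z\in\zC$, then
\begin{equation}
\label{eqn:quotient_dual}
\hom_{\zB/\zC}(X,Y)\simeq\colim_i\hom_\zB(\fib(X\to X_i),Y).
\end{equation}

\begin{defin}
A \emph{kernel sequence} $\zC\to\zB\xrightarrow{q}\zQ$ consists of a thick subcategory $\zC\subseteq\zB$ and an exact functor $q$ vanishing on $\zC$, such that $\zB/\zC\to\zQ$ is fully faithful. In particular, $\zC$ is the kernel of $q$.
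\end{defin}

The next lemma is well known for small categories and $\kappa=\infty$. We include a proof covering the cases we need.

\begin{lem}
\label{lem:exact}
The constructions $\Ind_\kappa$ and $\Pro_\kappa$ preserve kernel sequences.
\end{lem}

\begin{proof}
By duality it suffices to treat $\Ind_\kappa$. Let $h(X,Y)$ be the mapping spectrum in $\Ind_\kappa(\zB)/\Ind_\kappa(\zC)$. We must show that $h(X,Y)\to\hom(qX,qY)$ is an equivalence.

By \eqref{eqn:quotient}, $h(X,Y)$ is the colimit of $\hom(X,Y/Z)$ over $Z\in\Ind_\kappa(\zC)_{/Y}$. This index category has all colimits of size $\leq\kappa$, so colimits of spectra indexed by it commute with limits of size $\leq\kappa$. Hence both $h(-,Y)$ and $\hom(q(-),qY)$ send filtered colimits of size $\leq\kappa$ to limits, and we may assume $X\in\zB$.

For $X\in\zB$, the diagram $\zC_{X/}$ satisfies the hypothesis of \eqref{eqn:quotient_dual} with respect to $\Ind_\kappa(\zC)$, because $X$ and the objects of $\zC$ are compact. Thus $h(X,Y)$ is the colimit of $\hom(\fib(X\to Z),Y)$ over $Z\in(\zC_{X/})^\op$. This expression commutes with filtered colimits in $Y$, as does $\hom(qX,qY)$. For $Y\in\zB$ it equals $\hom_{\zB/\zC}(X,Y)\simeq\hom(qX,qY)$.
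\end{proof}

For a stable $\infty$-category $\zC$, we put
\[
\zQ(\zC):=\Ind(\zC)/\zC,\qquad\Theta(\zC):=\Pro(\zQ(\zC))/\zQ(\zC).
\]
Up to idempotent completion, $\zQ(\zC)$ is the Calkin category of $\zC$. Its relation with Tate objects goes back to \cite{Dri} and, in the stable setting, to \cite{Hen}. We will use it in the following form.

\begin{prop}
\label{prop:kernel}
For $\zC$ stable and idempotent complete, there is a kernel sequence, natural in $\zC$,
\[
\Tate_\kappa(\zC)\longrightarrow\Pro_\kappa\Ind_\kappa(\zC)\longrightarrow\Theta(\zC).
\]
\end{prop}

\begin{proof}
Write $\zQ=\zQ(\zC)$. By \eqref{eqn:quotient}, the quotient $\zQ_\kappa:=\Ind_\kappa(\zC)/\zC$ is a full stable subcategory of $\zQ$. By Lemma \ref{lem:exact}, the quotient $\zE:=\Pro_\kappa\Ind_\kappa(\zC)/\Pro_\kappa(\zC)$ is then a full subcategory of $\Pro(\zQ)$, in which the essential image of $\Ind_\kappa(\zC)$ is $\zQ_\kappa$. The quotient of $\Pro_\kappa\Ind_\kappa(\zC)$ by $\Tate_\kappa(\zC)$ is therefore $\zE/\zQ_\kappa$.

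Every $X\in\zE$ has the form $\prolim_iX_i$ with $X_i\in\zQ_\kappa$. The diagram $(X\to X_i)$ satisfies the hypothesis of \eqref{eqn:quotient_dual} both for $\zQ_\kappa\subseteq\zE$ and for $\zQ\subseteq\Pro(\zQ)$. Hence $\zE/\zQ_\kappa\to\Theta(\zC)$ is fully faithful.
\end{proof}

In particular $\Tate_\kappa(\zC)=\Tate_\infty(\zC)\cap\Pro_\kappa\Ind_\kappa(\zC)$, so $\Tate^1_{\ale,R}$ is the $\infty$-category of countable Tate objects of \cite[Definition 3.1]{MPV}.

\subsection{Tate modules as Tate complexes}
\label{sec:modules}

For $T\in\zC$, consider
\[
T\ls{t}:=\bigoplus_{i<0}Tt^i\oplus\prod_{i\geq0}Tt^i\ \in\ \Tate_\ale(\zC),
\]
where the sum is formed in $\Ind(\zC)$ and the product in $\Pro(\zC)$. With $E=\hom(T,T)$, the formula for maps of pro-ind-objects gives
\[
\hom(T\ls{t},T\ls{t})\simeq\prod_{j<0}\bigoplus_{i<0}E\ \oplus\ \prod_{i\geq0}\bigoplus_{j\geq0}E\ \oplus\bigoplus_{i<0\leq j}E\ \oplus\prod_{j<0\leq i}E .
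\]
If $E$ is concentrated in degree $0$, this is the ordinary ring of matrices $(e_{ij})_{i,j\in\mathbb Z}$ over $E$ having finitely many nonzero entries in each quadrant $\{i<a,\ j>b\}$. It contains $E\ls{t}$ as the subring of matrices depending only on $i-j$.

Starting from $T=R$, we obtain objects $H^n_R\in\Tate^n_{\ale,R}$ with
\[
\hom(R,H^n_R)=R\ls{t_1}\cdots\ls{t_n}.
\]
By induction, $\End(H^n_R)$ is an ordinary ring, which acts faithfully on $R\ls{t_1}\cdots\ls{t_n}$ and contains the multiplication operators. The same formulas define an object, with the same endomorphism ring, of the exact category $\nTate_{\ale,R}$ of countable $n$-Tate modules. By \cite[Section 7]{BGW}, every countable $n$-Tate module is a retract of a finite sum of copies of it. We may thus identify $\nTate_{\ale,R}$, compatibly with base change, with the full subcategory of $\Tate^n_{\ale,R}$ spanned by the retracts of the objects $(H^n_R)^{\oplus r}$.

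\section{Descent along descendable maps}
\label{sec:descendable}

In this section $R$ is either an $\mathbb E_\infty$-ring or the structure sheaf of a quasi-compact quasi-separated scheme, and $\zD(R)=\Ind(\Perf_R)$ is its $\infty$-category of (quasi-coherent) modules; see \cite{BvdB} for the case of schemes. For a commutative algebra $A$ in $\zD(R)$, we write $\zD(A)$ for the $\infty$-category of $A$-modules and $\Perf_A$ for its compact objects. We fix such an algebra $S$ and put $S^p:=S^{\otimes_R(p+1)}$, all tensor products being derived.

Let $I=\fib(R\to S)$. Recall that $R\to S$ is \emph{descendable} if $I^{\otimes m}\to R$ is null for some $m$. Equivalently, $R$ lies in the thick subcategory of $\zD(R)$ generated by the $S$-modules (\cite[Section 3]{Mat16}; see also \cite{Bal}). Examples are the faithfully flat maps of finite presentation (\cite[Section 3]{Mat16}) and the $h$-covers of noetherian rings (\cite[Section 11]{BS}).

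\begin{thm}
\label{thm:descendable}
Let $n\geq1$.
\begin{enumerate}
\item If $R\to S$ is descendable, then $\Tate^n_{\kappa,R}\to\Tot(\Tate^n_{\kappa,S^\bullet})$ is an equivalence.
\item Suppose that $n\geq2$ and $S\in\Ind_\kappa(\Perf_R)$. If $\Tate^n_{\kappa,R}\to\Tate^n_{\kappa,S}$ is conservative, then $R\to S$ is descendable.
\end{enumerate}
In particular, for $n\geq2$, the functor $\Tate^n_{\infty,-}$ satisfies descent along $R\to S$ if and only if this map is descendable.
\end{thm}

We prove this at the end of the section. We first establish descent for a larger category, and then show that Tate complexes are cut out in it by a local condition.

\subsection{Descent for iterated pro-ind-objects}

Put $\zB^n_A:=(\Pro\,\Ind)^n(\Perf_A)$. It contains $\Tate^n_{\kappa,A}$ as a full subcategory.

\begin{prop}
\label{prop:ambient}
For any $R\to S$ and $n\geq1$, the functor $\zB^n_R\to\Tot(\zB^n_{S^\bullet})$ is essentially surjective. It is an equivalence if $\zB^n_R\to\zB^n_S$ is conservative.
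\end{prop}

\begin{proof}
We use the dual of \cite[Corollary 4.7.5.3]{HA}, which reads as follows. Let $\zC^\bullet$ be an augmented cosimplicial $\infty$-category. Assume that $\zC^{-1}$ has totalizations and that $\zC^{-1}\to\zC^0$ preserves them. Assume also that the cofaces $d^0\colon\zC^p\to\zC^{p+1}$ have right adjoints satisfying base change along all maps $[p]\to[p']$ of $\Delta_+$. Then $\zC^{-1}\to\Tot(\zC^\bullet)$ has a fully faithful right adjoint, and it is an equivalence if $\zC^{-1}\to\zC^0$ is conservative.

The first assumption holds because $\zB^n_R\to\zB^n_S$ is obtained by applying $\Pro$ to an exact functor of stable $\infty$-categories, so that both sides have all small limits and the functor preserves them. The second holds for $\zD(S^\bullet)$, by base change for restriction of scalars. Now $\zB^n_A=\Pro(\Ind\,\Pro)^{n-1}(\zD(A))$. The constructions $\Ind$ and $\Pro$ act on functors and on natural transformations, hence preserve adjunctions and the invertibility of base change maps. So the second assumption holds for $\zB^n_{S^\bullet}$ as well.
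\end{proof}

\subsection{Descendable functors}

For a stable $\infty$-category $\zC$, let $\Bimod(\zC)$ be the stable $\infty$-category of functors from $\zC^\op\times\zC$ to spectra that are exact in each variable. An exact functor $F\colon\zC\to\zC'$ induces a restriction functor $F^*\colon\Bimod(\zC')\to\Bimod(\zC)$.

\begin{defin}
We say that $F$ is \emph{descendable} if $\hom_\zC$ lies in the thick subcategory of $\Bimod(\zC)$ generated by the image of $F^*$.
\end{defin}

This is modelled on descendability for algebras; a variant in terms of endofunctors is used in \cite[Section 2]{Man}. Our definition requires neither a tensor product nor an adjoint of $F$, so it applies to Tate objects and to their quotients.

\begin{lem}
\label{lem:base}
If $R\to S$ is descendable, then so is the functor $\Perf_R\to\Perf_S$.
\end{lem}

\begin{proof}
Consider the exact functor $\zD(R)\to\Bimod(\Perf_R)$ sending $N$ to $(X,Y)\mapsto\hom_R(X,Y\otimes_RN)$. It sends $R$ to $\hom_{\Perf_R}$. It sends an $S$-module $N$ to the restriction of $(X',Y')\mapsto\hom_S(X',Y'\otimes_SN)$. We conclude because $R$ lies in the thick subcategory generated by the $S$-modules.
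\end{proof}

\begin{prop}
\label{prop:permanence}
Let $F\colon\zC\to\zC'$ be descendable.
\begin{enumerate}
\item The functor $F$ is conservative.
\item The functor $F^\op$ is descendable, and so is any restriction $\zC_0\to\zC'_0$ of $F$ to full stable subcategories.
\item The functor $\Ind(F)$ is descendable.
\item Let $\lambda$ be a regular cardinal, and let $(-)^\lambda$ denote $\lambda$-compact objects. Then the induced functor $\Ind(\zC)/\Ind(\zC)^\lambda\to\Ind(\zC')/\Ind(\zC')^\lambda$ is descendable.
\end{enumerate}
Consequently, descendability is preserved by each of the constructions
\[
\Ind_\kappa,\quad\Pro_\kappa,\quad\Tate_\kappa,\quad\Ind/\Ind_\kappa,\quad\Pro/\Pro_\kappa,\quad\Theta.
\]
\end{prop}

\begin{proof}
(1) If $FX=0$, the bimodules $M$ with $M(X,X)=0$ form a thick subcategory containing the image of $F^*$. Hence $\hom(X,X)=0$ and $X=0$.

For the other statements we use the following observation. Let $\Phi F\colon\Phi\zC\to\Phi\zC'$ be the functor under consideration. Suppose we are given exact functors $\Bimod(\zC)\to\Bimod(\Phi\zC)$ and $\Bimod(\zC')\to\Bimod(\Phi\zC')$ which intertwine $F^*$ and $(\Phi F)^*$, and such that the first one sends $\hom_\zC$ to $\hom_{\Phi\zC}$. Then $\Phi F$ is descendable.

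(2) Exchange the two variables, respectively restrict bimodules to the subcategories.

(3) Given $M\in\Bimod(\zC)$, extend it first in the second variable so that it preserves filtered colimits, and then in the first variable so that it sends filtered colimits to limits. We obtain $\widehat M\in\Bimod(\Ind(\zC))$ with
\[
\widehat M\big(\colim_iX_i,\colim_jY_j\big)=\lim_i\colim_jM(X_i,Y_j)\qquad(X_i,Y_j\in\zC).
\]
The functor $M\mapsto\widehat M$ is exact and sends $\hom_\zC$ to $\hom_{\Ind(\zC)}$. It commutes with restriction because $\Ind(F)$ preserves filtered colimits.

(4) Let $\widehat M^\lambda$ be obtained from $\widehat M$ by restricting the second variable to $\Ind(\zC)^\lambda$ and taking the left Kan extension back. Thus $\widehat M^\lambda(X,-)$ preserves $\lambda$-filtered colimits and agrees with $\widehat M(X,-)$ on $\lambda$-compact objects. Put
\[
\overline M:=\cofib(\widehat M^\lambda\to\widehat M).
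\]
Clearly $\overline M(X,Y)=0$ if $Y$ is $\lambda$-compact. The same holds if $X$ is $\lambda$-compact, since $\widehat M(X,-)$ then preserves $\lambda$-filtered colimits. By the universal property of the Verdier quotient, $\overline M$ is a bimodule over $\Ind(\zC)/\Ind(\zC)^\lambda$. The functor $M\mapsto\overline M$ is exact. It commutes with restriction because $\Ind(F)$ preserves $\lambda$-filtered colimits and $\lambda$-compact objects.

Now take $M=\hom_\zC$, and let $h$ be the mapping spectrum of the quotient, viewed as a bimodule over $\Ind(\zC)$. Since $h(X,Y)=0$ for $\lambda$-compact $Y$, the space of maps from the left Kan extension $\widehat M^\lambda$ to $h$ is contractible. The canonical map $\widehat M\to h$ therefore induces a map $\overline M\to h$. It is an equivalence by \eqref{eqn:quotient}, applied to a presentation of $Y$ as a $\lambda$-filtered colimit of $\lambda$-compact objects.

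The last assertion follows by combining (2), (3) and (4). We take $\lambda=\kappa^+$ for the quotients by $\Ind_\kappa$ and $\Pro_\kappa$ (which are zero if $\kappa=\infty$), and we take $\lambda=\aleph_0$ twice for $\Theta$.
\end{proof}

\subsection{Being a Tate complex is a local property}

By a \emph{pair} we mean an exact functor $\zC=(\zC_R\to\zC_S)$ of stable $\infty$-categories. All our constructions are applied to pairs termwise. A termwise fully faithful inclusion of pairs $\zC\subseteq\zB$ is \emph{local} if an object of $\zB_R$ lies in $\zC_R$ as soon as its image lies in $\zC_S$. It is \emph{strongly local} if $W(\zC)\subseteq W(\zB)$ is local for every finite, possibly empty, word $W$ in $\Ind$ and $\Pro$. Strongly local inclusions are closed under composition, and under applying $\Ind$ or $\Pro$.

\begin{lem}
\label{lem:local}
If $\zC\to\zB\xrightarrow{q}\zQ$ is a kernel sequence of pairs and $\zQ$ is descendable, then $\zC\subseteq\zB$ is strongly local.
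\end{lem}

\begin{proof}
By Lemma \ref{lem:exact}, $W(\zC)$ is the kernel of $W(q)$. By Proposition \ref{prop:permanence}, $W(\zQ_R)\to W(\zQ_S)$ is conservative. Hence an object of $W(\zB_R)$ is killed by $W(q)$ as soon as its image in $W(\zB_S)$ is.
\end{proof}

\begin{prop}
\label{prop:local}
Let $\zC$ be a descendable pair of idempotent complete stable $\infty$-categories. Then the inclusion $\Tate^n_\kappa(\zC)\subseteq(\Pro\,\Ind)^n(\zC)$ is strongly local for all $n\geq1$.
\end{prop}

\begin{proof}
For $n=1$, consider the inclusions
\[
\Tate_\kappa(\zC)\subseteq\Pro_\kappa\Ind_\kappa(\zC)\subseteq\Pro\,\Ind_\kappa(\zC)\subseteq\Pro\,\Ind(\zC).
\]
We apply Lemma \ref{lem:local} three times; in each case the third term of the kernel sequence is descendable by Proposition \ref{prop:permanence}. For the first inclusion we use Proposition \ref{prop:kernel}. For the second we use the quotient $\Pro(\zC')/\Pro_\kappa(\zC')$, with $\zC'=\Ind_\kappa(\zC)$. The third is obtained by applying $\Pro$ to $\Ind_\kappa(\zC)\subseteq\Ind(\zC)$, for which we use $\Ind(\zC)/\Ind_\kappa(\zC)$.

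For $n>1$, consider
\[
\Tate_\kappa\big(\Tate^{n-1}_\kappa(\zC)\big)\subseteq\Pro\,\Ind\big(\Tate^{n-1}_\kappa(\zC)\big)\subseteq\Pro\,\Ind\big((\Pro\,\Ind)^{n-1}(\zC)\big).
\]
The pair $\Tate^{n-1}_\kappa(\zC)$ is descendable, so the first inclusion is strongly local by the case $n=1$. The second is strongly local by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descendable}]
(1) By Lemma \ref{lem:base} and Proposition \ref{prop:permanence}, the functor $\zB^n_R\to\zB^n_S$ is conservative. Hence $\zB^n_R\simeq\Tot(\zB^n_{S^\bullet})$ by Proposition \ref{prop:ambient}. Under this equivalence, $\Tot(\Tate^n_{\kappa,S^\bullet})$ corresponds to the full subcategory of those $X\in\zB^n_R$ with $X_S\in\Tate^n_{\kappa,S}$. By Proposition \ref{prop:local}, this subcategory is $\Tate^n_{\kappa,R}$.

(2) The tower $\cdots\to I^{\otimes2}\to I\to R$ lies in $\Ind_\kappa(\Perf_R)\subseteq\Tate^1_{\kappa,R}$. It therefore defines an object
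\[
X\in\Pro_\kappa(\Tate^1_{\kappa,R})\subseteq\Tate^2_{\kappa,R}\subseteq\Tate^n_{\kappa,R}.
\]
Since $S\to S\otimes_RS$ is a split monomorphism of $S$-modules, the map $I_S\to S$ is null. So all transition maps of the tower become null over $S$, and $X_S=0$. By conservativity $X=0$. In particular the projection $X\to R$ is null, which means that $I^{\otimes m}\to R$ is null for some $m$.
\end{proof}

\section{Faithfully flat descent}
\label{sec:flat}

In this section all rings are ordinary rings. We prove the main result of the paper.

\begin{thm}
\label{thm:flat}
Let $n\geq1$, and let $\kappa$ be an infinite cardinal or $\infty$. The functor $R\mapsto\Tate^n_{\kappa,R}$ is a sheaf of $\infty$-categories for the fpqc topology if and only if $n=1$ or $\kappa<\aleph_\omega$.
\end{thm}

This functor preserves finite products, so the question is whether $\Tate^n_{\kappa,R}\to\Tot(\Tate^n_{\kappa,S^\bullet})$ is an equivalence for every faithfully flat map $R\to S$. We will use three known facts about such maps.
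\begin{itemize}
\item[(F1)] One has $\zD(R)\simeq\Tot(\zD(S^\bullet))$ (\cite[Corollary D.6.3.3]{SAG}).
\item[(F2)] If $R$ has cardinality $<\aleph_\omega$, then $R\to S$ is descendable (\cite[Proposition 3.32]{Mat16}).
\item[(F3)] There is a faithfully flat map between rings of cardinality $\aleph_\omega$ that is not descendable (\cite{Aok}; an example of cardinality $\beth_\omega$ was found independently in \cite{Zel}).
\end{itemize}

\subsection{Tate complexes of small size}

\begin{lem}
\label{lem:accessible}
For $\kappa\neq\infty$, the functor $R\mapsto\Tate^n_{\kappa,R}$ preserves $\kappa^+$-filtered colimits.
\end{lem}

\begin{proof}
The functor $R\mapsto\Perf_R$ preserves filtered colimits. It thus suffices to show that $\Tate_\kappa$ preserves a $\kappa^+$-filtered colimit $\zC=\colim_\alpha\zC_\alpha$ of small idempotent complete stable $\infty$-categories.

The functor $\colim_\alpha\Ind_\kappa(\zC_\alpha)\to\Ind_\kappa(\zC)$ is fully faithful, because the colimit over $\alpha$ commutes with the expression $\lim_i\colim_j\hom(X_i,Y_j)$ when the limit has size $\leq\kappa$. It is essentially surjective, because a diagram of size $\leq\kappa$ in $\zC$ lifts to some $\zC_\alpha$. The same holds for $\Pro_\kappa$. Therefore $\colim_\alpha\Tate_\kappa(\zC_\alpha)$ is a full subcategory of $\Pro_\kappa\Ind_\kappa(\zC)$. It is thick, since maps and retractions are defined at some stage $\alpha$. It contains $\Ind_\kappa(\zC)$ and $\Pro_\kappa(\zC)$ and is contained in $\Tate_\kappa(\zC)$, so it equals $\Tate_\kappa(\zC)$.
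\end{proof}

\begin{prop}
\label{prop:small}
If $\kappa<\aleph_\omega$, then $\Tate^n_{\kappa,-}$ satisfies descent along every faithfully flat map $R\to S$.
\end{prop}

\begin{proof}
A ring map is faithfully flat if and only if the following two conditions hold for all finite families $r_i\in R$ and $s_i\in S$.
\begin{itemize}
\item If $\sum_ir_is_i=0$, there are finite families $r_{ij}\in R$ and $s'_j\in S$ with $s_i=\sum_jr_{ij}s'_j$ and $\sum_ir_ir_{ij}=0$.
\item If $\sum_ir_is_i=1$, there are $r'_i\in R$ with $\sum_ir_ir'_i=1$.
\end{itemize}
Start from subsets of $R$ and $S$ of cardinality $\leq\kappa$, pass to the compatible subrings they generate, adjoin the elements required by these conditions, and repeat countably many times. This produces a faithfully flat map between subrings of cardinality $\leq\kappa$. Hence $R\to S$ is a $\kappa^+$-filtered colimit of such maps $R_\alpha\to S_\alpha$, and $S^p=\colim_\alpha S_\alpha^{\otimes_{R_\alpha}(p+1)}$.

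Descent holds along each $R_\alpha\to S_\alpha$, by (F2) and Theorem \ref{thm:descendable}. We conclude by Lemma \ref{lem:accessible}, since totalizations of $\infty$-categories commute with $\kappa^+$-filtered colimits.
\end{proof}

\subsection{\texorpdfstring{$1$}{1}-Tate complexes of arbitrary size}

Fix a faithfully flat map $R\to S$. We abbreviate $\Tate_A:=\Tate^1_{\infty,A}\subseteq\Pro(\zD(A))$, and we put
\[
\zT:=\lim_{\Delta}\Tate_{S^\bullet},\qquad\zT_{\leq2}:=\lim_{\Delta_{\leq2}}\Tate_{S^\bullet}.
\]
Duality of perfect complexes gives an equivalence $\Pro(\Perf_A)\simeq\zD(A)^\op$, written $L\mapsto L^\vee$, which is compatible with base change. For $N\in\zD(A)$ we have
\begin{equation}
\label{eqn:qcoh}
\hom(L,N)\simeq L^\vee\otimes_AN.
\end{equation}
A \emph{lattice} of $X\in\Tate_A$ is a map $L\to X$ with $L\in\Pro(\Perf_A)$ and $X/L\in\zD(A)$. A lattice in $\zT$ or in $\zT_{\leq2}$ is a map which is a lattice in each cosimplicial degree.

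\begin{lem}
\label{lem:ff}
The functor $\Tate_R\to\zT$ is fully faithful.
\end{lem}

\begin{proof}
We must show that $\hom(X,Y)\simeq\Tot\hom(X_{S^\bullet},Y_{S^\bullet})$. Writing $Y$ as a formal limit, we may assume that $Y\in\zD(R)$. The objects $X$ for which the statement holds form a thick subcategory. It contains $\zD(R)$ by (F1), and it contains $\Pro(\Perf_R)$ by (F1) and \eqref{eqn:qcoh}.
\end{proof}

For essential surjectivity we will construct lattices compatible with a descent datum. We first do so on $\Delta_{\leq2}$, where limits commute with filtered colimits.

\begin{lem}
\label{lem:partial}
For every $X\in\zT$, the image of $X\oplus X[-1]$ in $\zT_{\leq2}$ admits a lattice.
\end{lem}

\begin{proof}
By Proposition \ref{prop:ambient}, $X$ is the image of some $\prolim_iD_i\in\Pro(\zD(R))$. We use the same letters for objects of $\zD(R)$ or of $\zT$ and for their images in $\zT_{\leq2}$. Consider the functor
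\[
q\colon\zT_{\leq2}\longrightarrow\lim_{\Delta_{\leq2}}\Pro\big(\zQ(\Perf_{S^\bullet})\big).
\]
For $Y\in\zT_{\leq2}$, and for $N\in\zD(R)$ written as a filtered colimit of perfect complexes $P_\beta$, we claim that
\begin{align}
\hom(qX,qX)&\simeq\colim_i\hom(qD_i,qX),\label{eqn:retract}\\
\hom(qY,qN)&\simeq\colim_\beta\hom(Y,N/P_\beta).\label{eqn:lift}
\end{align}
Both statements can be checked in each cosimplicial degree $p$. There, \eqref{eqn:retract} holds because $qX^p$ is a retract of a constant pro-object (Proposition \ref{prop:kernel}), and \eqref{eqn:lift} follows from \eqref{eqn:quotient} by writing $Y^p$ as a formal limit.

By \eqref{eqn:retract}, for some $D=D_i$ the projection $a\colon X\to D$ has the property that $q(a)$ admits a retraction $r\colon qD\to qX$. By \eqref{eqn:lift}, the endomorphism $\id-q(a)r$ of $qD$ is induced by a map $u\colon D\to D/P$ in $\zT_{\leq2}$, with $P\in\Perf_R$. Since $q(ua)$ is null, another application of \eqref{eqn:lift} allows us to assume that $ua$ is null, after enlarging $P$. Put $N=\fib(u)$. Then $a$ lifts to $\tilde a\colon X\to N$, and we also have the composite
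\[
b\colon X[-1]\longrightarrow D[-1]\longrightarrow(D/P)[-1]\longrightarrow N.
\]
In the decomposition $qD\simeq qX\oplus\fib(r)$, the map $q(u)$ is $0\oplus\id$. We thus get a fiber sequence
\[
qX[-1]\xrightarrow{\,q(b)\,}qN\longrightarrow qX
\]
whose second map has $q(\tilde a)$ as a section. So $q$ inverts $(\tilde a,b)\colon X\oplus X[-1]\to N$. By Lemma \ref{lem:exact}, the fiber of this map lies in $\Pro(\Perf_{S^p})$ in each degree $p$. Since $N^p\in\zD(S^p)$, this fiber is a lattice.
\end{proof}

\begin{lem}
\label{lem:obstruction}
Let $Y\in\zT$. If the image of $Y$ in $\zT_{\leq2}$ admits a lattice, then so does $Y$.
\end{lem}

\begin{proof}
Let $G^p$ be the $\infty$-groupoid of lattices of $Y^p$. Base change makes $G^\bullet$ a cosimplicial space. By assumption $\lim_{\Delta_{\leq2}}G^\bullet$ is nonempty, and we have to show that $\Tot(G^\bullet)$ is nonempty.

The loop space of $G^p$ at a lattice $L$ is a union of connected components of the fiber of $\Map(L,L)\to\Map(L,Y^p)$ over the structure map. Subtracting $\id_L$ identifies this fiber with $\Omega\Map(L,Y^p/L)$. Using \eqref{eqn:qcoh}, we obtain isomorphisms
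\begin{equation}
\label{eqn:homotopy}
\pi_k(G^p,L)\cong\pi_k\big(L^\vee\otimes_{S^p}(Y^p/L)\big)\qquad(k\geq2),
\end{equation}
natural with respect to equivalences of lattices and to base change.

The limit of a cosimplicial $1$-groupoid can be computed on $\Delta_{\leq2}$, so the assumption provides a point $x_1\in\Tot(\tau_{\leq1}G^\bullet)$. It consists of lattices $L^p$, together with homotopy classes of equivalences between their base changes, compatible with composition. By \eqref{eqn:homotopy}, for $k\geq2$ the groups $M_k^p:=\pi_k(G^p,L^p)$ form a cosimplicial $S^\bullet$-module. All structure maps $S^0\to S^p$ are flat, so \eqref{eqn:homotopy} also shows that they induce isomorphisms $M_k^0\otimes_{S^0}S^p\cong M_k^p$. Thus $M_k^\bullet$ is a descent datum of ordinary modules. By classical faithfully flat descent it has the form $M_k\otimes_RS^\bullet$, and $H^j(M_k^\bullet)=0$ for $j>0$.

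Suppose that $x_1$ has been lifted to $x_{k-1}\in\Tot(\tau_{\leq k-1}G^\bullet)$, with $k\geq2$. The fiber of $\tau_{\leq k}G^\bullet\to\tau_{\leq k-1}G^\bullet$ over $x_{k-1}$ is a $k$-gerbe banded by $M_k^\bullet$ in the $\infty$-topos of cosimplicial spaces. It has a global section if its class in $H^{k+1}(M_k^\bullet)$ vanishes (\cite[Section 7.2.2]{HTT}), and this group is zero. So $x_{k-1}$ lifts to a point $x_k$. The sequence $(x_k)$ defines a point of $\lim_k\Tot(\tau_{\leq k}G^\bullet)\simeq\Tot(G^\bullet)$.
\end{proof}

\begin{rem}
Adding a shift of $X$ in Lemma \ref{lem:partial} is Thomason's device for removing an obstruction in $K$-theory, and Lemma \ref{lem:obstruction} is an instance of the obstruction theory of \cite{Bou}. What is specific to Tate objects is \eqref{eqn:homotopy}: the higher homotopy groups of the space of lattices are quasi-coherent, although endomorphisms of Tate objects are not.
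\end{rem}

\begin{prop}
\label{prop:one}
For every $\kappa$, the functor $\Tate^1_{\kappa,-}$ satisfies descent along $R\to S$.
\end{prop}

\begin{proof}
Let $X\in\zT$ and $Y=X\oplus X[-1]$. By Lemmas \ref{lem:partial} and \ref{lem:obstruction}, there is a fiber sequence $L\to Y\to N$ with $L\in\Tot(\Pro(\Perf_{S^\bullet}))$ and $N\in\Tot(\zD(S^\bullet))$. By (F1) and duality, $L$ comes from $\Pro(\Perf_R)$ and $N$ comes from $\zD(R)$. The essential image of $\Tate_R\to\zT$ is thick, by Lemma \ref{lem:ff} and because $\Tate_R$ is idempotent complete. It therefore contains $X$. This settles the case $\kappa=\infty$.

Now let $\kappa\neq\infty$ and suppose that $X^0\in\Tate^1_{\kappa,S}$. It remains to show that $N$ and $L^\vee$ are $\kappa^+$-compact in $\zD(R)$. In $\Pro(\zQ(\Perf_S))$, the image of any object of $\Tate^1_{\kappa,S}$ is a retract of the image of an object of $\Ind_\kappa(\Perf_S)$. This applies to $Y^0$, which has the same image as $N_S$. Hence $N_S$ vanishes in $\zD(S)/\Ind_\kappa(\Perf_S)$, that is, it is $\kappa^+$-compact. It follows that $L_S\in\Pro_\kappa(\zD(S))$. So $L_S$ is $\kappa^+$-cocompact in $\Pro(\zD(S))$, hence in $\Pro(\Perf_S)$, and $L_S^\vee$ is $\kappa^+$-compact. Finally, $\kappa^+$-compactness descends from $\zD(S)$ to $\zD(R)$, by (F1) and because totalizations commute with $\kappa^+$-filtered colimits.
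\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Propositions \ref{prop:small} and \ref{prop:one} give the sheaf property when $\kappa<\aleph_\omega$ or $n=1$. Suppose that $n\geq2$ and $\kappa\geq\aleph_\omega$, and let $R\to S$ be as in (F3). The $R$-module $S$ has a resolution by free modules of rank $\leq\aleph_\omega$, so it lies in $\Ind_\kappa(\Perf_R)$. By Theorem \ref{thm:descendable}(2), the functor $\Tate^n_{\kappa,R}\to\Tate^n_{\kappa,S}$ is not conservative, and descent fails.
\end{proof}

\section{Tate complexes on schemes}
\label{sec:schemes}

In this section we compare the two natural notions of $n$-Tate complex on a scheme $X$. The global one is $\Tate^n_\kappa(\Perf_X)$. The local one, which is what geometric constructions usually produce, is
\[
\Tate^n_{\kappa,X}:=\lim_{\Spec A\to X}\Tate^n_{\kappa,A}.
\]

\begin{thm}
\label{thm:schemes}
If $X$ is quasi-compact and quasi-separated, then $\Tate^n_\kappa(\Perf_X)\to\Tate^n_{\kappa,X}$ is an equivalence for all $n$ and $\kappa$.
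\end{thm}

\begin{proof}
Let $j\colon U=\coprod_iU_i\to X$ be a finite cover by affine open subsets, let $U_\bullet$ be its \v{C}ech nerve, and let $S=j_*\mathcal O_U$ be the derived direct image. Since $j$ is quasi-affine, $\zD(S^p)$ is the quasi-coherent derived $\infty$-category of $U_p$, and $\Perf_{S^p}\simeq\Perf_{U_p}$. The algebra $S$ is descendable: by Mayer--Vietoris, $\mathcal O_X$ is a finite limit of direct images of structure sheaves of intersections of the $U_i$, and these are $S$-modules. Theorem \ref{thm:descendable} gives
\[
\Tate^n_\kappa(\Perf_X)\simeq\Tot\big(\Tate^n_\kappa(\Perf_{U_\bullet})\big).
\]
In particular $\Tate^n_{\kappa,-}$ is a Zariski sheaf on affine schemes. Its right Kan extension to all schemes is then also a Zariski sheaf, so $\Tate^n_{\kappa,X}\simeq\Tot(\Tate^n_{\kappa,U_\bullet})$. Thus the theorem holds for $X$ if it holds for all the $U_p$. If $X$ is separated, the $U_p$ are affine and there is nothing more to prove. In general, they are quasi-compact and separated.
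\end{proof}

\begin{cor}
\label{cor:schemes}
Let $X$ and $Y$ be quasi-compact and quasi-separated schemes.
\begin{enumerate}
\item If $f\colon X\to Y$ is proper, flat and of finite presentation, then $f^*\colon\Tate^n_{\kappa,Y}\to\Tate^n_{\kappa,X}$ has a right adjoint, which commutes with base change along any map $Y'\to Y$ of quasi-compact quasi-separated schemes.
\item Non-connective $K$-theory satisfies $K(\Tate^n_{\infty,X})\simeq\Sigma^nK(X)$. In particular, every object of $\Tate^n_{\kappa,X}$ has a class in $K_{-n}(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
Statement (1) is classical for perfect complexes. As in the proof of Proposition \ref{prop:ambient}, the construction $\Tate^n_\kappa$ preserves adjunctions and base change equivalences. Statement (2) follows by iterating the equivalence $K(\Tate_\infty(\zC))\simeq\Sigma K(\zC)$, proved in \cite{Hen} for every idempotent complete stable $\zC$.
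\end{proof}

\begin{rem}
By Section \ref{sec:modules}, the iterated loop group $A\mapsto\mathrm{GL}_r(A\ls{t_1}\cdots\ls{t_n})$ acts on $(H^n_A)^{\oplus r}$. By Theorem \ref{thm:flat}, any fpqc torsor on $X$ under this group has an associated $n$-Tate complex, to which Corollary \ref{cor:schemes} applies. The next section shows that this complex need not be an $n$-Tate module, even when $X$ is affine.
\end{rem}

\section{Counter-example to Zariski descent for higher Tate modules}
\label{sec:counter}

In this section we show that neither of the two descent theorems of Drinfeld recalled in the Introduction extends to $n\geq2$ in its original form.

\begin{thm}
\label{thm:counter}
Let $n\geq2$, and let $R$ be a noetherian domain that is not local, for example $\mathbb Z$ or $k[x]$. There is a cover of $\Spec R$ by two principal open subsets for which each of the following functors of the $R$-algebra $R'$ has a non-effective descent datum:
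\begin{enumerate}
\item the category $\nTate_{\ale,R'}$ of countable $n$-Tate modules;
\item finitely generated projective modules over $R'\ls{t_1}\cdots\ls{t_n}$;
\item perfect complexes over $R'\ls{t_1}\cdots\ls{t_n}$;
\item $G$-torsors over $R'\ls{t_1}\cdots\ls{t_n}$, for any split reductive group $G$ that is not a torus.
\end{enumerate}
\end{thm}

Since $R$ is not local, there are non-units $f_1,f_2$ with $f_1+f_2=1$; both are nonzero. Put $R_1=R[1/f_1]$, $R_2=R[1/f_2]$ and $R_{12}=R[1/f_1f_2]$. We write $s=t_1$ and $t=t_n$, and we put
\[
B_*=R_*\ls{t_1}\cdots\ls{t_{n-1}},\qquad A_*=B_*\ls{t},
\]
where $*$ is $1$, $2$, $12$ or the empty index. All these rings are subrings of $A_{12}$. Consider the Liouville-type series
\[
\varphi_1=\sum_{m\geq1}\frac{s^{m!}}{f_1^m}\in B_1,\qquad\varphi_2=\sum_{m\geq1}\frac{s^{m!}}{f_2^m}\in B_2.
\]

\begin{lem}
\label{lem:transcendental}
The powers of $\varphi_1$ are linearly independent over $B_2$, and those of $\varphi_2$ are linearly independent over $B_1$.
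\end{lem}

\begin{proof}
By symmetry we only treat $\varphi_1$, and we write $f=f_1$. Suppose there is a nontrivial relation. Extracting the coefficient of a suitable monomial in $t_2,\dots,t_{n-1}$ and multiplying by a power of $s$, we obtain a polynomial $P(T)=\sum_{j\leq d}c_jT^j$ over $R_2\ps{s}$ with $c_d\neq0$ and $P(\varphi_1)=0$.

The element $f$ is not a unit in the noetherian domain $R_2$, since $R_2/f=R/f$. By Krull's intersection theorem we may write $c_d=f^ec$, where $c\in R_2\ps{s}$ has nonzero image $\bar c$ in $(R_2/f)\ps{s}$. Let $\psi_N$ be the sum of the first $N$ terms of $\varphi_1$. Then $f^N\psi_N$ lies in $R_2[s]$ and is congruent to $s^{N!}$ modulo $f$. For $N>e$, the element
\[
f^{dN-e}P(\psi_N)=c\,(f^N\psi_N)^d+\sum_{j<d}c_j\,f^{(d-j)N-e}(f^N\psi_N)^j
\]
lies in $R_2\ps{s}$ and reduces to $\bar c\,s^{d\cdot N!}$ modulo $f$. Hence $\ord_sP(\psi_N)\leq d\cdot N!+\ord_s\bar c$. On the other hand, $P(\varphi_1)=0$ gives $\ord_sP(\psi_N)\geq(N+1)!$. This is a contradiction for $N$ large.
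\end{proof}

We now define the descent datum. In $\mathrm{SL}_2(A_{12})$, put
\[
u_1=\begin{pmatrix}1&\varphi_1/t\\0&1\end{pmatrix},\qquad
u_2=\begin{pmatrix}1&0\\\varphi_2/t&1\end{pmatrix},\qquad
g=u_2^{-1}u_1.
\]
Let $V$ be an algebraic representation of $\mathrm{SL}_2$ on a finite free $\mathbb Z$-module, with weight decomposition $V=\bigoplus_\lambda V_\lambda$. We glue $V\otimes A_1$ and $V\otimes A_2$ along $g$. A \emph{global section} is a pair $(a,b)\in(V\otimes A_1)\times(V\otimes A_2)$ such that $a=gb$.

\begin{lem}
\label{lem:sections}
Suppose that the highest weight $m$ of $V$ is positive. Then for every global section $(a,b)$, the component $a_m$ of weight $m$ vanishes. If $V$ is the standard representation, every global section is zero.
\end{lem}

\begin{proof}
The upper and lower unipotent matrices with off-diagonal entry $z$ act on $V$ by $\sum_jz^jE_j$ and $\sum_jz^jF_j$. Here $E_0=F_0=\id$, the operator $E_j$ raises weights by $2j$, and $F_j$ lowers them by $2j$. The maps $E_m\colon V_{-m}\to V_m$ and $F_m\colon V_m\to V_{-m}$ are inverse to each other. Indeed, this can be checked over $\mathbb Q$, where it reduces to the case of the $m$-th symmetric power of the standard representation.

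Let $v$ denote the $t$-adic order, with $v(0)=+\infty$. By Lemma \ref{lem:transcendental}, for any finite family $x_j\in V\otimes A_2$ we have
\begin{equation}
\label{eqn:valuation}
v\Big(\sum_j\varphi_1^jx_j\Big)=\min_jv(x_j),
\end{equation}
and similarly for $\varphi_2$ and $V\otimes A_1$. Put $w=u_2a=u_1b$. From $w=u_1b$ we get
\[
w_{-m}=b_{-m},\qquad w_m=\sum_{j=0}^m\varphi_1^j\,t^{-j}E_jb_{m-2j}.
\]
Applying \eqref{eqn:valuation} and keeping only the term $j=m$, we find $v(w_m)\leq v(w_{-m})-m$. In the same way, $w=u_2a$ gives $w_m=a_m$ and $v(w_{-m})\leq v(w_m)-m$. As $m>0$, these two inequalities force $w_m=w_{-m}=0$. In particular $a_m=0$. For the standard representation we get $w=0$, hence $a=0$ and $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
In (1), (2) and (3) we use the standard representation.

(1) By Section \ref{sec:modules}, $g$ is an automorphism of $(H^n_{R_{12}})^{\oplus2}$, so it defines a descent datum of countable $n$-Tate modules. Suppose that it comes from $M\in\nTate_{\ale,R}$, and write $M$ as the image of an idempotent $e$ of $(H^n_R)^{\oplus r}$. An element of $\Hom(R,M)=eA^r$ yields a global section, so it vanishes in $A_1^r$ by Lemma \ref{lem:sections}. As $A\subseteq A_1$, we get $eA^r=0$. Since $\End(H^n_R)$ acts faithfully on $A$, this implies $e=0$. Thus $M=0$, contradicting $M_{R_1}\cong(H^n_{R_1})^{\oplus2}$.

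(2) and (3) If $C\to C'$ is a flat map of noetherian rings, then so is $C\ps{x}\to C'\ps{x}$, by the local criterion of flatness. By induction, $A\to A_1$ is flat. Suppose that the descent datum comes from a complex $P$ of $A$-modules. Then $H^0(P)\otimes_AA_1\cong A_1^2$, so the image of $H^0(P)$ generates $A_1^2$. But every element of $H^0(P)$ yields a global section, so this image is zero.

(4) Choose a root homomorphism $\mathrm{SL}_2\to G$ and a faithful representation $V$ of $G$, both over $\mathbb Z$. As a representation of $\mathrm{SL}_2$, it has positive highest weight $m$. Glue the trivial $G$-torsors along the image of $g$. If this descent datum came from a torsor over $A$, the associated $A$-module $M$ would satisfy $M\otimes_AA_1\cong V\otimes A_1$. The image of $M$ in $V\otimes A_1$ consists of first components of global sections. By Lemma \ref{lem:sections} it is contained in $\bigoplus_{\lambda<m}V_\lambda\otimes A_1$, so it does not generate $V\otimes A_1$. This is a contradiction.
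\end{proof}

\begin{rem}
By Theorem \ref{thm:descendable}, the descent datum in (1) is effective in $\Tate^n_{\ale,R}$. We obtain an $n$-Tate complex $X$ which is Zariski locally isomorphic to $(H^n)^{\oplus2}$ and satisfies $\pi_0\hom(R,X)=0$. So for $n\geq2$, being an $n$-Tate module is not a local property of $n$-Tate complexes.
\end{rem}

\begin{rem}
The construction is impossible for $n=1$, because $R_{12}$ lies in the fraction field of $R$ and Lemma \ref{lem:transcendental} has no analogue. For $n=2$ and $R=k[x]$, the rings $B_1$ and $B_2$ are the affinoid algebras of a cover of the closed unit disc over $k\ls{s}$. The example is then similar in spirit to the complex analytic fact, due to Deligne as far as we know, that a coherent module over the sheaf of functions meromorphic along a divisor need not have a global lattice; see \cite{Mal} for that problem.
\end{rem}

\end{document}
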